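\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{distribution}{Distribution}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GC}{\mathbf{GC}}
\newcommand{\NGC}{\mathbf{NGC}}
\newcommand{\XPC}{\mathbf{XPC}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cE}{\mathcal{E}}

\title{Multi-Pass Lower Bounds for Gap Cycle Counting,\\ With or Without Noise, via a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi and N [STOC 2021] proved that a $p$-pass streaming algorithm needs $\Omega(p^{-5}(n/k)^{1-O(p/k)})$ space to tell disjoint $k$-cycles from disjoint $2k$-cycles when the graph also contains ``noise'' paths. This theorem is the source of their $\Omega(1/\eps)$-pass lower bounds for parameter estimation and property testing. Its proof rests on a streaming XOR Lemma and an information-theoretic analysis of pointer chasing.

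\medskip
We give a \textbf{short proof that uses no XOR lemma and no information theory}. It consists of one reduction and one induction over the passes, and the only outside result it needs is the Azuma--Hoeffding inequality. The same proof improves $p^{-5}$ to $p^{-3}$. It also \textbf{works without noise}, that is, for the original problem of Verbin and Yu [SODA 2011].

\medskip
Separately, we prove the streaming XOR Lemma itself in half a page, with a better exponent.
\end{abstract}

\section{Introduction}

The edges of an $n$-vertex graph arrive in a stream, and the graph is promised to be a disjoint union of $k$-cycles or a disjoint union of $2k$-cycles. An algorithm with logarithmic memory can find out which in about $k/2$ passes, by walking around one cycle. How much memory is needed with far fewer passes?

Verbin and Yu~\cite{VY11} introduced this \emph{gap cycle counting} problem and proved that one pass requires $n^{1-O(1/k)}$ space. The problem reduces to estimating matching size, maximum cut and spanning tree weight, and to testing connectivity, among others. Assadi, Kol, Saxena and Yu~\cite{AKSY20} showed that $n^{o(1)}$ space requires $\Omega(\log k)$ passes. Assadi and N~\cite{AN21} then obtained the right answer, $\Omega(k)$ passes, for a \emph{noisy} version in which two thirds of the vertices lie on paths. Our aim is to give a simple proof of their theorem.

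\subsection{Gap Cycle Counting With Any Amount of Noise}

\begin{result}[Formalized in Theorem~\ref{thm:main}]\label{res:main}
Every $p$-pass streaming algorithm for noisy gap cycle counting uses $\Omega(p^{-3}(n/k)^{1-O(p/k)})$ space. The same holds without noise whenever $4k$ divides $n$.
\end{result}

The first sentence is the main theorem of~\cite{AN21}, with $p^{-3}$ in place of $p^{-5}$. We prove it in the same model and with the same side information, so the applications in~\cite{AN21} are unaffected (Remark~\ref{rem:side}). The second sentence concerns a question of~\cite{VY11,AKSY20} that~\cite{AN21} answered only in the presence of noise. To our knowledge, the best earlier multi-pass bound without noise is that of~\cite{AKSY20}. The sampling algorithm in~\cite[Appendix~C]{AN21} shows that the exponent has the right form.

\subsection{Our Proof and Its Relation to Earlier Work}

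A hybrid argument turns a cycle counting algorithm into a predictor for one bit, with advantage about $k/n$. The difficulty is to rule out so small an advantage. In~\cite{AN21}, the bit is the answer to one long pointer chase, which is embedded among the noise paths after a rebalancing step. A graph product relates this chase to the XOR of $\ell\approx k/p$ short ones. The streaming XOR Lemma reduces the XOR to a single short chase, and that chase is analyzed with entropy inequalities.

The XOR Lemma is the most delicate step. Its first proof had a gap (see also~\cite{LPV23}), which the revised version of~\cite{AN21} closes with a direct product argument of several pages. The only other route we know, suggested in that revision, substitutes the stronger XOR lemmas of~\cite{Yu22,IR24} and keeps the other steps.

We make two changes.
\begin{itemize}
\item \emph{We analyze all $\ell$ chases at once.} The stream is ordered so that they advance in lockstep. At a suitable moment in each pass, the next $\ell$ pointers are conditionally independent. The usual induction for one chase then applies directly to the \emph{product} of their distances from uniform, and no amplification is needed.
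\item \emph{We write the whole reduction as one product of permutations.} The product runs through the chases twice, so that every answer cancels except the one we want. This removes the long chase, the rebalancing step and the need for noise.
\end{itemize}

Several ingredients are not ours. Layered graphs, the hybrid argument, random relabeling, and the gadget that follows a chase forward and then backward all come from~\cite{AN21}. Our description of that gadget by sign flips is close to the one of Assadi and Sundaresan~\cite{AS23}. The relabeling is Kilian's randomization~\cite{Kil88}, and the cancellation is a commutator, as in Barrington's theorem~\cite{Bar89}. The induction for one chase goes back to Nisan and Wigderson~\cite{NW91} (see also~\cite{Yeh20,AN21}). Lemma~\ref{lem:skew} is an instance of Maurey's martingale argument for permutations~\cite{Mau79}. Products of per-instance potentials are familiar from direct product theorems for decision trees~\cite{NRS99,Sha03,Dru12}.

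\subsection{Streaming XOR Lemma}

Result~\ref{res:main} does not need the streaming XOR Lemma. As the lemma is of interest in its own right, we include a short proof of it too.

\begin{result}[Formalized in Theorem~\ref{thm:xor}]
If $p$-pass $s$-space algorithms compute $f$ with probability at most $\frac12+\delta$, then they compute the XOR of $\ell$ independent concatenated copies with probability at most $\frac12+\frac12(2\delta)^\ell$.
\end{result}

For $\delta\le 1/4$ this implies the bound $\frac12+\delta^{\ell/7}$ of~\cite{AN21}. The proof adapts the induction for fair decision trees in~\cite{NRS99,Sha03}. A related product theorem for interactive systems appears in~\cite{MPR07}.

\section{Notation and Preliminaries}

\paragraph{Notation.} We write $[m]=\{1,\dots,m\}$. Answers take values in $\{\pm1\}$, so XOR is multiplication. The \emph{correlation} of an output with the correct answer is the expectation of their product, and correlation $c$ means success probability $(1+c)/2$. Permutations are composed from right to left.

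\paragraph{Probability.} The total variation distance between distributions $\mu$ and $\nu$ is $\max_S(\mu(S)-\nu(S))$. It bounds $|\E_\mu\phi-\E_\nu\phi|$ for every function $\phi$ with values in $[0,1]$.

\begin{fact}[Azuma--Hoeffding; see~\cite{McD89}]\label{fact:azuma}
Let $X_0,\dots,X_w$ be a martingale. Suppose that, given the past, each increment lies in an interval of length $c$. Then $\E\, e^{\lambda(X_w-X_0)}\le e^{\lambda^2c^2w/8}$ for every real $\lambda$.
\end{fact}

\paragraph{Streaming algorithms.} We use the model of~\cite{AN21}, which includes ordinary streaming algorithms.

\begin{definition}[Streaming algorithms]\label{def:stream}
Let $p,s\ge1$. A $p$-pass $s$-space algorithm for streams of length $N$ consists of parties $P_0,\dots,P_N$. The party $P_0$ has no input, and the others hold one stream element each, in order. In each pass, $s$-bit messages travel along $P_0\to P_1\to\dots\to P_N\to P_0$. After the last pass, $P_0$ gives the output. What a party sends or outputs may depend on its element, its random coins, and all messages it has received so far.
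\end{definition}

\section{The Lower Bound for Gap Cycle Counting}

\begin{definition}[Gap Cycle Counting]
Let $m\ge t\ge1$. An input to $\GC_{m,t,k}$ is a graph on $n=2mk$ vertices. It is a vertex-disjoint union of $2(m-t)$ paths with $k-1$ edges each, and either $2t$ cycles of length $k$ (answer $+1$) or $t$ cycles of length $2k$ (answer $-1$). The edges arrive in an arbitrary order.
\end{definition}

The noisy problem $\NGC_{n,k}$ of~\cite{AN21} is the case $m=3t$. The problem of~\cite{VY11} is the case $m=t$.

\begin{theorem}\label{thm:main}
Suppose that $m>t$ or that $t$ is even. For every $k$, a $p$-pass streaming algorithm that solves $\GC_{m,t,k}$ with probability at least $2/3$ uses $\Omega\bigl(p^{-3}(n/k)^{1-O(p/k)}\bigr)$ space. The hidden constants are absolute.
\end{theorem}

\subsection{A Hard Distribution}

Let $\Gamma$ be the group of all permutations of $[m]\times\{\pm1\}$. A sign vector $y\in\{\pm1\}^m$ gives the element $F_y(v,b)=(v,y(v)\,b)$ of $\Gamma$. A permutation $\pi$ of $[m]$ gives the element $(v,b)\mapsto(\pi(v),b)$, which we also call $\pi$. Multiplying sign vectors coordinatewise, we have
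\begin{equation}\label{eq:rules}
F_yF_{y'}=F_{yy'}\qquad\text{and}\qquad \pi^{-1}F_y\,\pi=F_{y\circ\pi}.
\end{equation}

\begin{distribution}
For $y\in\{\pm1\}^m$, a graph from $\mu(y)$ has vertex set $[k]\times[m]\times\{\pm1\}$ and is sampled as follows.
\begin{enumerate}
\item[(i)] Pick $g_1,\dots,g_{k-1}\in\Gamma$ uniformly at random subject to $g_{k-1}\cdots g_1=F_y$.
\item[(ii)] For each $a\in[k-1]$, add the matching $M_a$ that joins each $(a,v,b)$ to $(a+1,g_a(v,b))$.
\item[(iii)] For each $v\le t$ and each $b$, add a \emph{closing edge} between $(k,v,b)$ and $(1,v,b)$.
\end{enumerate}
\end{distribution}

The matchings form $2m$ disjoint paths, which lead from $(1,v,b)$ to $(k,v,y(v)\,b)$. For $v>t$, the two paths of $v$ stay open. For $v\le t$, they close up into two $k$-cycles if $y(v)=1$, and into one $2k$-cycle if $y(v)=-1$.

Let $T=\lceil t/2\rceil$. The hypothesis of the theorem says that $2T\le m$. For $0\le i\le T$, let $h_i\in\{\pm1\}^m$ be $-1$ on the first $2i$ coordinates and $+1$ on the rest. Then $\mu(h_0)$ is supported on inputs with answer $+1$, and $\mu(h_T)$ on inputs with answer $-1$.

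\subsection{The High Level Plan}

We use one intermediate problem.

\begin{definition}[XOR of Pointer Chases]\label{def:xpc}
Fix a set $R$ of even size $w$, a start point $z\in R$, and a function $\chi:R\to\{\pm1\}$ of mean zero. The game $\XPC_{w,\ell,p}$ has a player $Q_{j,r}$ for each \emph{chain} $j\in[\ell]$ and each \emph{level} $r\in[p+1]$. This player holds a permutation $\pi_{j,r}$ of $R$, and the permutations are uniform and independent. The answer is $y(z)$, where
\begin{equation}\label{eq:y}
y(v)=\prod_{j=1}^{\ell}\chi\bigl(\pi_{j,p+1}\cdots\pi_{j,1}(v)\bigr).
\end{equation}
An \emph{$s$-bit protocol} is deterministic and has $p$ rounds. In each round, every player writes $s$ bits on a shared board, as a function of its input and the board so far. Level $p+1$ writes first, then level $p$, and so on down to level $1$. Within a level, the players write in order of $j$. The output is a function of the final board.
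\end{definition}

Step one shows that a streaming algorithm for $\GC$ gives a protocol with correlation $\Omega(1/m)$, for $\ell\approx k/p$ chains. Step two shows that the correlation of a protocol with short messages is exponentially small in $\ell$.

\subsection{Step One: From Cycles to Pointer Chases}

\begin{lemma}\label{lem:reduce}
Let $m\ge4$, $2T\le m$ and $k\ge14p\ell$. Suppose a $p$-pass $s$-space algorithm solves $\GC_{m,t,k}$ with probability at least $2/3$. Then, for some even $w\ge m-2$, there is an $s$-bit protocol for $\XPC_{w,\ell,p}$ with correlation at least $2/(3m)$.
\end{lemma}

\begin{proof}
We build a public-coin protocol for each $i\in[T]$ and show that one of them works.

\emph{The product.} Let $z=2i-1$, and let $\tau$ be the transposition of $2i-1$ and $2i$. Choose $R\subseteq[m]\setminus\{2i\}$ of even size $w\ge m-2$ with $z\in R$, and play the game on $R$. Outside $R$, let each $\pi_{j,r}$ be the identity and let $\chi=1$. Now \eqref{eq:y} defines $y\in\{\pm1\}^m$, and $y(2i)=1$. By~\eqref{eq:rules},
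\[
W:=\prod_{j=1}^{\ell}\Bigl(\pi_{j,1}^{-1}\cdots\pi_{j,p+1}^{-1}\;F_\chi\;\pi_{j,p+1}\cdots\pi_{j,1}\Bigr)=F_y
\qquad\text{and}\qquad \tau W\tau W=F_{(y\circ\tau)\,y}.
\]
The vector $(y\circ\tau)\,y$ equals $y(z)$ at $2i-1$ and $2i$, and equals $1$ elsewhere. Therefore
\begin{equation}\label{eq:word}
\tau\,W\,\tau\,W\,F_{h_{i-1}}=
\begin{cases}F_{h_{i-1}}&\text{if }y(z)=+1,\\ F_{h_i}&\text{if }y(z)=-1.\end{cases}
\end{equation}
Written out, the left side has $2\ell(2p+3)+3\le k-1$ factors. Pad it with identities to a product $u_{k-1}\cdots u_1$. A position $a$ is \emph{owned} by $Q_{j,r}$ if the factor written there is $\pi_{j,r}$ or $\pi_{j,r}^{-1}$. All other positions hold fixed factors and are \emph{public}. This pattern does not depend on $i$ or on the inputs.

\emph{The graph.} Use public coins to pick $\rho_2,\dots,\rho_{k-1}\in\Gamma$ uniformly and independently. Let $\rho_1=\rho_k$ be the identity, and set $g_a=\rho_{a+1}u_a\rho_a^{-1}$. Then $g_{k-1}\cdots g_1=u_{k-1}\cdots u_1$. For fixed inputs, the map $(\rho_2,\dots,\rho_{k-1})\mapsto(g_1,\dots,g_{k-2})$ is a bijection, so the $g_a$ are uniform subject to their product. By~\eqref{eq:word}, the graph they define has distribution $\mu(h_{i-1})$ if $y(z)=+1$, and $\mu(h_i)$ if $y(z)=-1$.

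\emph{The protocol.} The stream begins with the closing edges and the matchings at public positions. It continues with the matchings owned by each player, with the players taken in writing order. Ties are broken lexicographically. Each player can compute its own segment of the stream. In each round it simulates the parties of that segment for one pass and writes their outgoing message on the board. The first player also simulates $P_0$ and the public segment. Every message to $P_0$ is on the board, so the board and the coins determine the output.

\emph{The correlation.} Let $\alpha_i$ be the expected output of the algorithm on $\mu(h_i)$, streamed in this order. Since $y(z)$ is a uniform sign, the $i$-th protocol has correlation $(\alpha_{i-1}-\alpha_i)/2$. As $\alpha_0\ge1/3$ and $\alpha_T\le-1/3$, these $T\le m/2$ correlations sum to at least $1/3$. So one of them is at least $2/(3m)$, and we fix its coins by averaging.
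\end{proof}

\subsection{Step Two: Bounding the Correlation}

The following bound is proved in Section~\ref{sec:pc}.

\begin{proposition}\label{prop:pc}
For every $\eps>0$, every $s$-bit protocol for $\XPC_{w,\ell,p}$ has correlation at most
\[
(2p\eps)^\ell+p\ell\cdot2^{ps}\cdot e^{-\eps^2w/2}.
\]
\end{proposition}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $n/k=2m$, it suffices to show that $s=\Omega(p^{-3}m^{1-140p/k})$. This follows from $s\ge1$ unless $m$ exceeds a large constant, $p\le m^{1/3}$ and $k\ge140p$. So assume all three, and set
\[
\ell=\min\{m,\lfloor k/(14p)\rfloor\}\ge10,\qquad \eps=\frac{(3m)^{-1/\ell}}{2p}.
\]
Then $(2p\eps)^\ell=1/(3m)$, so Lemma~\ref{lem:reduce} and Proposition~\ref{prop:pc} give $p\ell\,2^{ps}e^{-\eps^2w/2}\ge1/(3m)$. Taking logarithms,
\[
ps+\ln(3mp\ell)\ \ge\ \eps^2w/2\ =\ \Omega\bigl(m^{1-2/\ell}/p^2\bigr).
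\]
The right side is $\Omega(m^{2/15})$, while $\ln(3mp\ell)=O(\log m)$. Hence $s=\Omega(m^{1-2/\ell}/p^3)$. If $\ell=m$ then $m^{2/\ell}=O(1)$, and otherwise $2/\ell\le56p/k$.
\end{proof}

\begin{remark}\label{rem:side}
Some reductions in~\cite{AN21} give the algorithm side information. It learns one endpoint of each path, a direction along each path and cycle, and $t$ four-tuples of vertices. The first and second pair of a tuple lie on two different $k$-cycles in one case, and on a common $2k$-cycle in the other.

Our proof needs the algorithm to be correct only on $\mu(h_0)$ and $\mu(h_T)$, where all of this is known in advance. The endpoints are $(1,v,\pm1)$ for $v>t$. Edges point from layer $a$ to layer $a+1$ modulo $k$. The tuples are $\bigl((1,v,1),(k,v,1),(1,v,-1),(k,v,-1)\bigr)$ for $v\le t$. So Theorem~\ref{thm:main} also holds with this side information.
\end{remark}

\section{A Lower Bound for the XOR of Pointer Chases}\label{sec:pc}

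In this section we prove Proposition~\ref{prop:pc}. For a nonempty set $A$ of permutations of $R$ and a point $v\in R$, let $\Delta_A(v)\in[0,1]$ be the total variation distance between $\pi(v)$, for uniform $\pi\in A$, and a uniform point of $R$. Call $A$ \emph{skewed} if the average of $\Delta_A$ over $R$ exceeds $\eps$. We first show that skewed sets are small.

\begin{lemma}\label{lem:skew}
If $A$ is skewed, then $|A|/w!\le e^{-\eps^2w/2}$.
\end{lemma}

\begin{proof}
For each $v$, choose $S_v\subseteq R$ with $\Delta_A(v)=\Pr_{\pi\in A}[\pi(v)\in S_v]-|S_v|/w$, and let
\[
X(\pi)=\sum_{v\in R}\bigl(\one[\pi(v)\in S_v]-|S_v|/w\bigr).
\]
The mean of $X$ is $0$ over all permutations and exceeds $\eps w$ over $A$.

Reveal the values of a uniform permutation one at a time, and consider the martingale of conditional expectations of $X$. Given two candidates for the next value, swapping them is a bijection between their completions. It changes at most two terms of $X$, each by at most $1$. So Fact~\ref{fact:azuma} applies with $c=2$. Together with Jensen's inequality, it gives
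\[
e^{\eps^2w/2}\ \ge\ \E\,e^{\eps X}\ \ge\ \frac{|A|}{w!}\cdot\E_{\pi\in A}\,e^{\eps X}\ \ge\ \frac{|A|}{w!}\cdot e^{\eps^2w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pc}]
An input of a player is \emph{consistent} with a board if each of the player's messages there is what this input prescribes, given the earlier messages. A board arises exactly when every player's input is consistent with it. So, given the board at any fixed moment, the inputs are independent and each is uniform on its consistent set.

For $r\in[p]$, let $B_r$ be the board in round $r$ just before level $r$ writes. Let $B_{p+1}$ be the final board. Let $A_{j,r}$ be the set of inputs of $Q_{j,r}$ that are consistent with $B_r$. Level $r+1$ writes nothing between $B_r$ and $B_{r+1}$, so
\begin{equation}\label{eq:early}
A_{j,r+1}\text{ is already determined by }B_r .
\end{equation}
Let $\cE_r$ be the event that no set $A_{j,r'}$ with $j\in[\ell]$ and $r'\le r$ is skewed.

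\emph{Skewed sets are rare.} Fix the inputs of all players other than $Q_{j,r}$. The board is then determined by the $ps$ bits that $Q_{j,r}$ writes, so $A_{j,r}$ takes at most $2^{ps}$ values. It always contains $\pi_{j,r}$, so by Lemma~\ref{lem:skew} it takes each skewed value with probability at most $e^{-\eps^2w/2}$. The sets $A_{j,1}$ contain all permutations and are not skewed. A union bound over the other $p\ell$ players gives
\begin{equation}\label{eq:rare}
\Pr[\cE_{p+1}\text{ fails}]\le p\ell\cdot2^{ps}\cdot e^{-\eps^2w/2}.
\end{equation}

\emph{The induction.} Define the pointers $z_{j,0}=z$ and $z_{j,r}=\pi_{j,r}(z_{j,r-1})$. Let $Z_r$ consist of $B_r$ and all inputs at levels below $r$. Given $Z_r$, the pointers $z_{j,r-1}$ are fixed, and the $\pi_{j,r}$ are independent and uniform on the sets $A_{j,r}$. Thus, given $Z_r$, the pointers $z_{1,r},\dots,z_{\ell,r}$ are \emph{independent}, and $z_{j,r}$ is at total variation distance
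\[
d_{j,r}:=\Delta_{A_{j,r}}(z_{j,r-1})
\]
from uniform. We track the potential
\[
\Phi_r:=\one[\cE_r]\cdot\prod_{j=1}^{\ell}\bigl(d_{j,r}+(p+1-r)\,\eps\bigr),\qquad r\in[p+1].
\]

Let $r\le p$ and condition on $Z_r$. By~\eqref{eq:early}, this fixes the functions $\Delta_{A_{j,r+1}}$ and decides whether $\cE_{r+1}$ holds. So the variables $d_{j,r+1}=\Delta_{A_{j,r+1}}(z_{j,r})$ are independent across $j$. If $\cE_{r+1}$ holds, each of these functions has values in $[0,1]$ and uniform average at most $\eps$, and so
\[
\E[d_{j,r+1}\mid Z_r]\le d_{j,r}+\eps .
\]
Multiplying over $j$ and using $\cE_{r+1}\subseteq\cE_r$, we get
\[
\E[\Phi_{r+1}\mid Z_r]\ \le\ \one[\cE_{r+1}]\cdot\prod_{j=1}^{\ell}\bigl(d_{j,r}+\eps+(p-r)\,\eps\bigr)\ \le\ \Phi_r .
\]
Since every $d_{j,1}$ is zero, it follows that $\E\,\Phi_{p+1}\le\E\,\Phi_1=(p\eps)^\ell$.

\emph{The output.} Given $Z_{p+1}$, the output is fixed and the signs $\chi(z_{j,p+1})$ are independent. Their product is $y(z)$. As $\chi$ has mean zero, the $j$-th sign has conditional mean at most $2d_{j,p+1}$ in absolute value. The event $\cE_{p+1}$ is determined by $Z_{p+1}$, so
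\[
\E[\out\cdot y(z)]\ \le\ 2^\ell\,\E\,\Phi_{p+1}+\Pr[\cE_{p+1}\text{ fails}]\ \le\ (2p\eps)^\ell+\Pr[\cE_{p+1}\text{ fails}].
\]
Together with~\eqref{eq:rare}, this proves the proposition.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Streaming XOR Lemma}

This section is independent of the previous two.

\begin{theorem}\label{thm:xor}
Let $\mu$ be a distribution on streams of a fixed length, and let $f$ map such streams to $\{\pm1\}$. Suppose every $p$-pass $s$-space algorithm computes $f$ on $\mu$ with probability at most $\frac12+\delta$. Let $\sigma_1,\dots,\sigma_\ell$ be independent samples from $\mu$. Then every $p$-pass $s$-space algorithm on their concatenation computes $\prod_jf(\sigma_j)$ with probability at most $\frac12+\frac12(2\delta)^\ell$.
\end{theorem}

\begin{proof}
By averaging, we may assume the algorithm is deterministic. View the parties that hold $\sigma_j$ as a box that is called once per pass. It receives an $s$-bit message, and its $s$-bit reply is a function of $\sigma_j$ and the messages it has received so far. A \emph{history} is a sequence $H=(a_1,b_1,\dots,a_r,b_r)$ of $s$-bit strings with $r\le p$. Let $C_j(H)$ be the event, depending only on $\sigma_j$, that box $j$ replies $b_1,\dots,b_r$ when sent $a_1,\dots,a_r$. Define
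\[
V_j(H)=\bigl|\E\bigl[f(\sigma_j)\,\one[C_j(H)]\bigr]\bigr|\quad\text{if }r=p,
\qquad
V_j(H)=\max_a\sum_bV_j(H,a,b)\quad\text{if }r<p .
\]
Combine box $j$ with a party $P_0$ that always sends a maximizing $a$, and at the end outputs the sign of the expectation above. This is a $p$-pass $s$-space algorithm for $f$ in the sense of Definition~\ref{def:stream}, and its correlation is $V_j(\emptyset)$. Hence $V_j(\emptyset)\le2\delta$.

The full algorithm makes $p\ell$ calls in a fixed order. The message sent in each call is determined by the earlier replies. So a sequence $B$ of $q$ replies determines a history $H_j(B)$ for every box. Summing over all sequences of length $q$, let
\[
\Psi_q=\sum_{B}\ \prod_{j=1}^\ell V_j(H_j(B)).
\]
Appending a reply $b$ to $B$ changes just one history, from $H$ to $(H,a,b)$, where $a$ is determined by $B$. Since $\sum_bV_j(H,a,b)\le V_j(H)$, we get $\Psi_{q+1}\le\Psi_q$.

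A complete sequence $B$ determines the output, and it occurs exactly when all the independent events $C_j(H_j(B))$ hold. So the correlation of the algorithm is
\[
\sum_B\out(B)\prod_{j=1}^\ell\E\bigl[f(\sigma_j)\,\one[C_j(H_j(B))]\bigr]\ \le\ \Psi_{p\ell}\ \le\ \Psi_0\ \le\ (2\delta)^\ell.\qedhere
\]
\end{proof}

\end{document}
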